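\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\hv}{\mathbf{h}^\vee}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rht}{\operatorname{ht}}
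\newcommand{\lmax}{\lambda_{\varnothing}}
\newcommand{\wt}{\widetilde}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\begin{document}

\title{On singular vectors of arbitrary conformal weight for universal affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V^\kappa(\kg)$ be the universal affine vertex algebra of a simple Lie algebra $\kg$ at a non-critical level. Its singular vectors of minimal conformal weight and the generators of its maximal ideal are known. We study its singular vectors in all conformal weights, for every $\kg$. We prove that they span a finite-dimensional space and determine the convex hull of their weights. The singular vector of maximal conformal weight is unique up to a scalar and generates the unique minimal ideal. We further show that the singular vectors on each face through the top vertex are exactly those of the corresponding Levi subalgebra, except possibly at one numerator of the level in types $\mathsf{C}$ and $\mathsf{F}$.
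\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kg$ be a complex simple Lie algebra with dual Coxeter number $\hv$ and lacing number $r^\vee$, and let $V^\kappa(\kg)$ be its universal affine vertex algebra at a level $\kappa\neq-\hv$. By Gorelik and Kac \cite{GK07}, $V^\kappa(\kg)$ is simple unless
\begin{equation}\label{level}
r^\vee(\kappa+\hv)=\frac pq,\qquad p,q\in\Z_{\geq1},\quad (p,q)=1,
\end{equation}
with $p\geq2$. We assume \eqref{level} throughout, and allow $p=1$.

At admissible levels one singular vector generates the maximal ideal $N_\kappa(\kg)$ \cite{KW89}. For arbitrary $p$, Jiang and Song \cite{JS25} found the weights of the singular vectors of minimal conformal weight in $N_\kappa(\kg)$ when $\kg$ is simply-laced. Jiang and Wu \cite{JW26} treated types $\mathsf B$ and $\mathsf C$, and Jiang and Zhang treated $\mathsf F_4$ and $\mathsf G_2$ (see \cite[Section 1]{JSW26}). Jin \cite{Jin26} proved that at most three singular vectors generate $N_\kappa(\ksl_n)$, and gave their weights. Jiang, Song and Wu \cite{JSW26} determined the weights of a minimal system of generators of $N_\kappa(\kg)$ in all types; these generators need not be singular. All of these results concern the head of the maximal ideal. They do not say which singular vectors lie deeper in it, or whether there are finitely many.

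The first purpose of this paper is to give optimal bounds for the weights of \emph{all} singular vectors. We count the vacuum as a singular vector. Its weight, and that of any singular vector, will mean the weight for the Cartan subalgebra of $\kg$. A singular vector of weight $\lambda$ has conformal weight
\[
h_\lambda=\frac{(\lambda|\lambda+2\rho)}{2(\kappa+\hv)},
\]
so $\lambda$ determines its affine weight. Let $\alpha_i$ $(i\in I)$ be the simple roots, and let $\Delta_J$ be the root subsystem generated by $J\subset I$. For a root $\alpha$, let $p_\alpha$ be the numerator of $2(\kappa+\hv)/(\alpha|\alpha)$. Thus $p_\alpha=p/r^\vee$ if $\alpha$ is long and $r^\vee\mid p$, and $p_\alpha=p$ otherwise. Set
\begin{equation}\label{vertices}
\lambda_J=\sum_{\alpha\in\Delta^+\setminus\Delta_J}(p_\alpha-1)\alpha\qquad(J\subset I).
\end{equation}
In particular $\lambda_I=0$, and $\lmax=2(p-1)\rho$ when $\kg$ is simply-laced.

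\begin{theorem}\label{main1}
Let $\kg$ be any simple Lie algebra, and let $\kappa$ be as in \eqref{level}.
\begin{enumerate}
\item Every singular vector of $V^\kappa(\kg)$ has weight in $\lmax-Q^+$. The singular vectors span a finite-dimensional space.
\item For each $J\subset I$ there is, up to a scalar, exactly one singular vector $v_J$ of weight $\lambda_J$.
\item The convex hull of the weights of the singular vectors is the polytope
\[
\mathcal P=\Big\{\xi\in\lmax-\sum_{i\in I}\mathbb R_{\geq0}\alpha_i:\ \xi\text{ is dominant}\Big\},
\]
whose vertices are among the $\lambda_J$.
\item Up to a scalar, $v_\varnothing$ is the only singular vector of maximal conformal weight. It belongs to every non-zero ideal of $V^\kappa(\kg)$.
\end{enumerate}
\end{theorem}

For simply-laced $\kg$ the maximal conformal weight is $q(p-1)\hv\dim\kg/6$. Together with \cite{JS25}, this gives both ends of the range of conformal weights.

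The second purpose is to determine the singular vectors on the faces of $\mathcal P$ through $\lmax$. For $J\subset I$, let $\kg_c$ run over the simple factors of the Levi subalgebra of type $J$, and let $\theta_c$ be the highest root of $\kg_c$. Put
\[
V_J=\bigotimes_c V^{\kappa_c}(\kg_c),\qquad \kappa_c+\hv_c=\frac{2(\kappa+\hv)}{(\theta_c|\theta_c)}.
\]
The number $p_\alpha$ attached to a root of $\kg_c$ is the same for $(\kg_c,\kappa_c)$ as for $(\kg,\kappa)$. Write $\Sing_\lambda$ for the span of the singular vectors of weight $\lambda$, and $Q_J$ for the root lattice of $\Delta_J$.

\begin{theorem}\label{main2}
For every $J\subset I$ and $\mu\in Q_J$ there is an injective linear map
\[
\Sing_\mu V_J\longrightarrow\Sing_{\lambda_J+\mu}V^\kappa(\kg).
\]
It raises conformal weights by $h_{\lambda_J}$, and its image lies in the ideal generated by $v_J$. It is bijective, except possibly when $p=2$ and $\kg$ is of type $\mathsf C_n$ $(n\geq3)$ or $\mathsf F_4$.
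\end{theorem}

Thus each singular vector found in \cite{JS25,JW26,Jin26} for a Levi factor gives one for $\kg$, and outside the two exceptions the multiplicity is the same. In particular, the theorems of \cite{JS25} extend from $\mathcal P$ to every face through $\lmax$ (Corollary~\ref{faces}).

Parts (1) and (4) of Theorem~\ref{main1} hold for all Weyl modules $V^\kappa(\mu)$. Put $p_i=p_{\alpha_i}$. Write a dominant integral weight as $\mu=\mu_0+\mu_1$, where $0\leq\langle\mu_0,\alpha_i^\vee\rangle<p_i$ and $p_i\mid\langle\mu_1,\alpha_i^\vee\rangle$ for all $i$. With $w_0$ the longest element of the Weyl group, set
\[
\mu^{\max}=\lmax+w_0\mu_0+\mu_1 .
\]

\begin{theorem}\label{main3}
Every singular vector of $V^\kappa(\mu)$ has weight in $\mu^{\max}-Q^+$. Up to a scalar there is exactly one of weight $\mu^{\max}$, and it belongs to every non-zero submodule. In particular, $V^\kappa(\mu)$ is simple if and only if $p_i\mid\langle\mu+\rho,\alpha_i^\vee\rangle$ for all $i$.
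\end{theorem}

These theorems fall short of a list of all singular vectors. Call a singular vector \emph{cuspidal} if its weight lies on no proper face $\lmax+Q_J$, $J\neq I$. Outside the two exceptions, Theorem~\ref{main2} reduces the list to the cuspidal vectors of the Levi factors, and Theorem~\ref{main1} confines these to finitely many weights. We do not classify them in general.

Above the minimal conformal weight, the determinant formula used in \cite{JS25} no longer separates singular vectors from other composition factors. We work instead with quantum groups. Fiebig's equivalence \cite{Fie06} is used in \cite{JS25,Jin26,JSW26} to change $q$. Here it is used to enlarge $p$, so that the Kazhdan--Lusztig equivalence applies even at non-admissible levels.

Several ideas come from earlier work. Theorem~\ref{main3} is the affine form of the description of injective modules in \cite{APW92,An92}. Coulembier \cite{Co18} identified ideals of the vacuum module with tensor ideals of tilting modules, which are studied further in \cite{CEO25}. For the levels considered there, the existence of a minimal ideal can be read off from that correspondence. The vectors $v_J$ are analogues of the Frobenius splittings of partial flag varieties \cite{MR85}. The truncation in Section~\ref{sec:vert} is Donkin's \cite{Do93}, and the estimate in Lemma~\ref{ext} is modelled on Andersen's \cite{An84}.

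The paper is arranged as follows. Section~\ref{sec:pre} contains the preliminaries and the passage to quantum groups. Theorems~\ref{main3}, \ref{main1} and \ref{main2} are proved in Sections~\ref{sec:max}, \ref{sec:vert} and \ref{sec:face}, respectively. Section~\ref{sec:ex} gives explicit consequences in types $\mathsf A$, $\mathsf D$, $\mathsf E$ and $\mathsf B$.

\section{Preliminaries}\label{sec:pre}

\subsection{Weyl modules of affine Lie algebras}

Fix $\kg=\kn_-\oplus\kh\oplus\kn_+$, with roots $\Delta\supset\Delta^+$, Weyl group $W$, weight lattice $P\supset P^+$ and root lattice $Q\supset Q^+$. Long roots have square length $2$. A subscript $J$ refers to the subsystem $\Delta_J$, and $w_J$ is the longest element of $W_J$. The reflection $s_j$ permutes $\Delta_J^+\setminus\{\alpha_j\}$ for $j\in J$, and $p_\alpha$ is $W$-invariant. Hence
\begin{equation}\label{pairings}
\langle\lmax,\alpha_i^\vee\rangle=2(p_i-1)\quad(i\in I),\qquad
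\langle\lambda_J,\alpha_j^\vee\rangle=0\quad(j\in J).
\end{equation}
Since $\lambda_J\in\lmax-Q_J^+$, each $\lambda_J$ is dominant.

Let $\widehat\kg=\kg[z,z^{-1}]\oplus\C K$. For $\mu\in P^+$, the Weyl module $V^\kappa(\mu)$ is the level $\kappa$ module induced from the simple $\kg$-module of highest weight $\mu$, with $z\kg[z]$ acting by zero. Thus $V^\kappa(0)=V^\kappa(\kg)$, and its ideals are its submodules. A \emph{singular vector} is a non-zero $\kh$-weight vector killed by $\kn_++z\kg[z]$. Its weight $\lambda$ is dominant, and
\[
\Sing_\lambda V^\kappa(\mu)=\Hom_{\widehat\kg}(V^\kappa(\lambda),V^\kappa(\mu)).
\]
The Sugawara operator $L(0)$ acts on this space by $h_\lambda$, so the space is finite-dimensional. Every non-zero submodule is $L(0)$-stable, and so contains a singular vector in its lowest conformal weight. For dominant $\lambda\neq\lambda'$,
\begin{equation}\label{mono}
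\lambda'-\lambda\in Q^+\ \Longrightarrow\
h_{\lambda'}-h_\lambda=\frac{(\lambda'-\lambda|\lambda'+\lambda+2\rho)}{2(\kappa+\hv)}>0 .
\end{equation}

The integral Weyl group acts on the shifted weights $\lambda+\rho$ as $W\ltimes\sum_\alpha\Z p_\alpha\alpha$. We call $\lambda$ and $\mu$ \emph{linked} if $\lambda+\rho$ and $\mu+\rho$ lie in one orbit. By \cite{KK79}, $\Sing_\lambda V^\kappa(\mu)=0$ unless $\lambda$ and $\mu$ are linked.

\subsection{Quantum groups at roots of unity}

Fix a prime $M$, which will be taken sufficiently large, and put
\[
t=\frac{Mp}{r^\vee},\qquad \zeta_\alpha=\exp\Big(\frac{\pi\sqrt{-1}\,(\alpha|\alpha)}{2t}\Big),\qquad
\ell_\alpha=Mp_\alpha,\qquad \ell_i=\ell_{\alpha_i}.
\]
Then $\ell_\alpha$ is the numerator of $2t/(\alpha|\alpha)$, and it is the order of $\zeta_\alpha^2$. Let $U$ be Lusztig's quantum group with divided powers $E_i^{(n)},F_i^{(n)}$ at the parameters $\zeta_{\alpha_i}$. Let $U_J$ be its Levi subalgebra of type $J$. Let $u_J^+$ and $u_J^-$ be the subalgebras generated by the $E_j$ and by the $F_j$ $(j\in J)$, and let $u_J$ be generated by both and the Cartan part. All modules over $U_J$ or $u_J$ are finite-dimensional, $P$-graded and of type $1$. We drop the subscript when $J=I$.

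We use the following standard facts, valid for roots of unity of odd or even order. See \cite{APW91,AP95,An03} for (Q1), \cite[Chapter 35]{Lu93} for (Q2), and \cite{Lu93,AP95,An03,Ne23} for (Q3) and (Q4).

\begin{enumerate}[label=(Q\arabic*)]
\item The $U_J$-modules form a highest weight category with duality. Its simple, Weyl and indecomposable tilting modules are $\sL_J(\nu)$, $\sV_J(\nu)$ and $\sT_J(\nu)$, for $J$-dominant $\nu\in P$. The module $\sV_J(\nu)$ has Weyl's character and is the universal highest weight module. It is the quotient of $U_J^-$ by the left ideal generated by the $F_j^{(n)}$ with $n>\langle\nu,\alpha_j^\vee\rangle$. If $\sL_J(\nu)$ and $\sL_J(\nu')$ lie in one block, then
\[
\nu'+\rho\in W_J(\nu+\rho)+\sum_{\alpha\in\Delta_J}\Z\ell_\alpha\alpha .
\]
\item The algebra $U_J^+$ is generated by the $E_j$ and $E_j^{(\ell_j)}$, and
\[
U_J^+=u_J^+\oplus\sum_{j\in J}U_J^+E_j^{(\ell_j)},\qquad
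E_j^{(\ell_j)}u_J^+\subset u_J^+E_j^{(\ell_j)}+u_J^+ .
\]
By the PBW theorem, $u^-$ is a free right $u_J^-$-module.
\item Write $\nu=\nu_0+\nu_1$ in $P$, with $0\leq\langle\nu_0,\alpha_j^\vee\rangle<\ell_j$ and $\ell_j\mid\langle\nu_1,\alpha_j^\vee\rangle$ for $j\in J$. Then $\sL_J(\nu)\cong\sL_J(\nu_0)\otimes\sL_J(\nu_1)$, and the $E_j,F_j$ kill $\sL_J(\nu_1)$. In any $U_J$-module, the common kernel of the $E_j,F_j$ is a submodule and is a direct sum of modules $\sL_J(\nu_1)$. The simple $u_J$-modules are the $\sL_J(\nu_0)\otimes\C_\beta$, where $\ell_j\mid\langle\beta,\alpha_j^\vee\rangle$ for $j\in J$.
\item A Steinberg module $St=\sV_J(\nu)$, where $\langle\nu,\alpha_j^\vee\rangle=\ell_j-1$ for $j\in J$, is simple, injective and projective. It is free of rank one over $u_J^-$. The socle of $u_J^-$ is one-dimensional, of weight $-\sigma_J$, where
\[
\sigma_J=\sum_{\alpha\in\Delta_J^+}(\ell_\alpha-1)\alpha .
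\]
\end{enumerate}

Let $\sQ_J(\nu)$ be the injective hull of $\sL_J(\nu)$, and put
\[
\nu^{\sharp J}=\sigma_J+w_J\nu_0+\nu_1,\qquad \nu^\sharp=\nu^{\sharp I}.
\]
We have $\langle\nu^{\sharp J},\alpha_j^\vee\rangle\geq\ell_j-1$ for $j\in J$. Moreover, $\nu\mapsto\nu^\sharp$ is a bijection from $P^+$ onto
\begin{equation}\label{cone}
\{\xi\in P:\ \langle\xi,\alpha_i^\vee\rangle\geq\ell_i-1\text{ for all }i\in I\}.
\end{equation}
The next lemma is well known \cite{APW92,An92}. We recall its proof because our roots of unity may have even order.

\begin{lemma}\label{inj}
The module $\sQ_J(\nu)$ is projective and is free over $u_J^-$. Its socle as a $u_J$-module is $\sL_J(\nu)$, and
\[
\sQ_J(\nu)\cong\sQ_J(\nu_0)\otimes\sL_J(\nu_1)\cong\sT_J(\nu^{\sharp J}).
\]
\end{lemma}

\begin{proof}
The module $\sL_J(\nu)$ embeds in $St\otimes St^*\otimes\sL_J(\nu)$, which is injective, projective and free over $u_J^-$ by (Q4). The summand $\sQ_J(\nu)$ inherits these properties. Being injective and projective, it is tilting.

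For any module $N$, apply (Q3) to the modules $\sL_J(\nu_0')^*\otimes N$. This shows that the socles of $N$ over $u_J$ and over $U_J$ coincide. In particular, the injective module $\sQ_J(\nu_0)\otimes\sL_J(\nu_1)$ has socle $\sL_J(\nu_0)\otimes\sL_J(\nu_1)$, so it is $\sQ_J(\nu)$.

Let $v\in\sQ_J(\nu_0)$ have the highest weight $\xi$. Then $u_J^-v$ is a $u_J$-submodule, free of rank one over $u_J^-$. It contains $\sL_J(\nu_0)$, whose lowest weight vector must span the $u_J^-$-socle of $u_J^-v$. Hence $w_J\nu_0=\xi-\sigma_J$, which gives the highest weight of $\sQ_J(\nu)$.
\end{proof}

\subsection{Equivalences of categories}

For $\lambda\in P$ put
\[
\wt\lambda=M(\lambda+\rho)-\rho .
\]
We use three theorems.

\begin{enumerate}[label=(E\arabic*)]
\item \cite{Fie06} Consider two non-critical blocks of category $\mathcal O$ that contain dominant weights. Suppose their integral Weyl groups are isomorphic as Coxeter groups, by an isomorphism matching the finite stabilizers of those weights. Then the blocks are equivalent, and Verma modules with matching labels correspond.
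\item \cite[Sections 2 and 3]{So98} There is an exact contravariant equivalence between the graded modules with a finite Weyl filtration at the levels $t-\hv$ and $-t-\hv$. It sends the Weyl module of highest weight $\nu$ to that of highest weight $-w_0\nu$.
\item \cite{KL93,Lu94,KT96}, see also \cite[Section 7]{Ta04}. Let $t$ be a sufficiently large rational number. The $\widehat\kg$-modules of level $-t-\hv$ and of finite length whose composition factors are simple quotients of Weyl modules form a category equivalent to that of $U$-modules. The Weyl module of highest weight $\nu$ corresponds to $\sV(\nu)$.
\end{enumerate}

We choose $M$ so large that (E3) applies to $\kg$ and to all its Levi factors.

\begin{prop}\label{transfer}
Let $\mu\in P^+$. Consider the $U$-modules that have a filtration by modules $\sV(\wt\lambda)$ with $\lambda$ linked to $\mu$. There is a fully faithful contravariant functor $\Theta$ from these to $\widehat\kg$-modules of level $\kappa$, such that $\Theta\sV(\wt\lambda)\cong V^\kappa(\lambda)$. Consequently, for all $\lambda,\mu\in P^+$,
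\begin{equation}\label{singhom}
\Sing_\lambda V^\kappa(\mu)\cong\Hom_U(\sV(\wt\mu),\sV(\wt\lambda)).
\end{equation}
\end{prop}

\begin{proof}
Grade modules by the semisimple part of $L(0)$. All $\widehat\kg$-homomorphisms respect this grading, so within a block it may be added or forgotten freely.

At level $t-\hv$ the integral Weyl group acts as $W\ltimes\sum_\alpha\Z Mp_\alpha\alpha$. Multiplication by $M$ intertwines this with the action at level $\kappa$ and matches the fundamental alcoves. By (E1), the block of $\wt\mu$ at level $t-\hv$ is equivalent to the block of $\mu$ at level $\kappa$, and the Verma modules with labels $\wt\lambda$ and $\lambda$ correspond. A Weyl module is the quotient of the Verma module with label $\lambda$ by its Verma submodules with labels $s_i(\lambda+\rho)-\rho$. So Weyl modules correspond as well.

Compose the equivalences (E3), (E2) and (E1), and twist by the diagram automorphism $-w_0$. This gives $\Theta$, and \eqref{singhom} for linked weights. For unlinked weights both sides of \eqref{singhom} vanish.
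\end{proof}

The proof uses only that $t$ is large and that $2t/(\alpha|\alpha)$ has numerator $Mp_\alpha$. It therefore applies to each $(\kg_c,\kappa_c)$, with $t$ replaced by $2t/(\theta_c|\theta_c)$, and this leaves the parameters $\zeta_\alpha$ unchanged. By \eqref{pairings}, $\lambda_J$ restricts to zero on each $\kg_c$. Taking the tensor product over $c$, we obtain
\begin{equation}\label{levihom}
\Sing_\mu V_J\cong\Hom_{U_J}\big(\sV_J(\wt{\lambda_J}),\sV_J(\wt{\lambda_J+\mu})\big)
\end{equation}
for every $J$-dominant $\mu\in Q_J$.

\section{Maximal conformal weight of singular vectors}\label{sec:max}

We have $\sigma_I=M\lmax+2(M-1)\rho$, and the decomposition of $\wt\mu$ in (Q3) is $\wt{\mu_0}+M\mu_1$. Therefore
\begin{equation}\label{sharp}
\wt\mu^{\,\sharp}=\sigma_I+Mw_0\mu_0-(M-1)\rho+M\mu_1=\wt{\mu^{\max}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Lemma~\ref{inj} and \eqref{sharp}, $\sQ(\wt\mu)=\sT(\wt{\mu^{\max}})$. This module is indecomposable and tilting, so $\Theta$ is defined on it. Let $c$ be the composite $\sV(\wt\mu)\to\sL(\wt\mu)\to\sQ(\wt\mu)$.

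Let $f:\sV(\wt\mu)\to\sV(\wt\lambda)$ be non-zero. The kernel of $c$ is the unique maximal submodule of $\sV(\wt\mu)$, so it contains $\ker f$. Since $\sQ(\wt\mu)$ is injective,
\begin{equation}\label{factor}
c=g\circ f\qquad\text{for some }g:\sV(\wt\lambda)\to\sQ(\wt\mu).
\end{equation}
As $g\neq0$, the weight $\wt\lambda$ occurs in $\sT(\wt{\mu^{\max}})$, and so $M(\mu^{\max}-\lambda)\in Q^+$. Both $\lambda$ and $\mu^{\max}$ lie in $\mu+Q$. Hence $\lambda\in\mu^{\max}-Q^+$, and \eqref{singhom} gives the first assertion.

The space $\Hom_U(\sV(\wt{\mu^{\max}}),\sQ(\wt\mu))$ is spanned by an injection $\iota$. Its image contains the socle $\sL(\wt\mu)$, so $c=\iota\circ f_0$ for a unique $f_0$. By \eqref{factor}, any non-zero $f:\sV(\wt\mu)\to\sV(\wt{\mu^{\max}})$ is a multiple of $f_0$. Thus $\Sing_{\mu^{\max}}V^\kappa(\mu)$ is spanned by one vector $v$.

Let $N\subset V^\kappa(\mu)$ be the image of $\Theta c$. It is non-zero because $\Theta$ is faithful. Applying $\Theta$ to \eqref{factor} shows that $N$ lies in the submodule generated by any singular vector, and hence in every non-zero submodule. In particular, $N$ lies in the submodule generated by $v$, so its conformal weights are at least $h_{\mu^{\max}}$. By \eqref{mono}, a singular vector in $N$ must then have weight $\mu^{\max}$. Thus $v\in N$.

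Finally, $V^\kappa(\mu)$ is simple if and only if $\mu^{\max}=\mu$, that is, $\mu_0-w_0\mu_0=\lmax$. By \eqref{pairings}, this means that $\langle\mu_0,\alpha_i^\vee\rangle=p_i-1$ for all $i$.
\end{proof}

\section{Vertices of the polytope}\label{sec:vert}

\subsection{Truncation to a Levi subalgebra}

Fix $J\subset I$, and put
\[
\omega=\wt{\lmax},\qquad S=\sV_J(\wt{\lambda_J}),\qquad \sL=\sV(\wt0),\qquad \sQ=\sQ(\wt0)=\sT(\omega).
\]

\begin{lemma}\label{simple}
If $\langle\nu,\alpha_j^\vee\rangle=M-1$ for all $j\in J$, then $\sV_J(\nu)$ is simple. In particular, $S$ and $\sL$ are simple. The injective hull of $S$ is $\sT_J(\omega)$, and the lowest weight of $S$ is $\omega-\sigma_J$.
\end{lemma}

\begin{proof}
Let $\sL_J(\nu')$ be a composition factor of $\sV_J(\nu)$. By (Q1), the positive integers $\langle\nu'+\rho,\alpha_j^\vee\rangle$ are divisible by $M$. So $\nu'-\nu$ is $J$-dominant. It also lies in $-Q_J^+$, hence it is zero.

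Next, $\wt{\lambda_J}=M\lambda_J+(M-1)\rho$, and $w_J$ fixes $\lambda_J$. Therefore
\[
\sigma_J+w_J\wt{\lambda_J}
=\sum_{\alpha\in\Delta_J^+}\big((Mp_\alpha-1)-(M-1)\big)\alpha+M\lambda_J+(M-1)\rho=\omega .
\]
The last assertion now follows from Lemma~\ref{inj}.
\end{proof}

Let $\mathcal C_J$ be the category of $U$-modules with all weights in $\omega+Q_J-Q^+$. For $N\in\mathcal C_J$ put
\[
\pi N=\bigoplus_{\gamma\in Q_J}N_{\omega+\gamma}.
\]
This is a $U_J$-module killed by $E_i^{(n)}$ for $i\notin J$ and $n>0$. The functor $\pi$ is exact and commutes with duality. For a Weyl module in $\mathcal C_J$, we have $\pi\sV(\nu)=\sV_J(\nu)$ if $\nu\in\omega+Q_J$, because it is a highest weight module with the same character. Otherwise $\pi\sV(\nu)=0$.

\begin{lemma}[cf.\ \cite{Do93}]\label{trunc}
Let $\nu\in\omega+Q_J$ be dominant.
\begin{enumerate}
\item For $N\in\mathcal C_J$, the functor $\pi$ induces an isomorphism
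$\Hom_U(\sV(\nu),N)\cong\Hom_{U_J}(\sV_J(\nu),\pi N)$.
\item For tilting modules $T,T'\in\mathcal C_J$, the map $\Hom_U(T,T')\to\Hom_{U_J}(\pi T,\pi T')$ is surjective.
\item $\pi\sT(\nu)\cong\sT_J(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both sides are the space of vectors in $N_\nu$ killed by all $E_j^{(n)}$ with $j\in J$ and $n>0$.

For (2), note that $\pi T'$ is tilting. So the functors $\Hom_U(-,T')$ and $\Hom_{U_J}(\pi(-),\pi T')$ are exact on modules with a Weyl filtration. The map between them is surjective on Weyl modules, by (1) or because the target is zero. Induction on the length of a Weyl filtration of $T$ proves (2).

By (2), the tilting module $\pi\sT(\nu)$ has a local endomorphism ring. This proves (3).
\end{proof}

Thus $\pi\sQ$ is the injective hull of $S$. For dominant $\lambda\in\lambda_J+Q_J$ we obtain
\begin{equation}\label{crude}
\dim\Hom_U(\sL,\sV(\wt\lambda))\leq[\sV(\wt\lambda):\sL]=\dim\Hom_U(\sV(\wt\lambda),\sQ)=[\sV_J(\wt\lambda):S].
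\end{equation}

\subsection{The singular vectors $v_J$}

\begin{lemma}\label{vertex}
The spaces $\Hom_U(\sV(\wt{\lambda_J}),\sQ)$ and $\Hom_U(\sL,\sV(\wt{\lambda_J}))$ are one-dimensional. If $g_J$ and $f_J$ span them, then $g_J\circ f_J\neq0$.
\end{lemma}

\begin{proof}
By \eqref{crude}, the first space has dimension $1$ and the second has dimension at most $1$. The map $\pi g_J:S\to\pi\sQ$ is injective.

Put $Z=u^-S\subset\sV(\wt{\lambda_J})$. The subspace $S$ is stable under $U^+$. So is $Z$, by the commutation formula for $E_i^{(n)}$ and $F_j$.

We claim that $g_J$ is injective on $Z$. By Lemma~\ref{inj}, $\sQ$ has a $u^-$-basis of weight vectors. Those basis vectors that lie in $\pi\sQ$ form a $u_J^-$-basis of $\pi\sQ$. Hence $u^-\otimes_{u_J^-}\pi\sQ\to\sQ$ is injective. Since $u^-$ is free over $u_J^-$, the composite
\[
u^-\otimes_{u_J^-}S\longrightarrow u^-\otimes_{u_J^-}\pi\sQ\longrightarrow\sQ
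\]
is injective. It is also the surjection $u^-\otimes_{u_J^-}S\to Z$ followed by $g_J$. This proves the claim.

Now $g_J(Z)$ is a non-zero $u$-submodule of $\sQ$. The $u$-socle of $\sQ$ is $\sL$, which is simple over $u$ by (Q3). So $\sL\subset g_J(Z)$. Inverting $g_J$ on $Z$ gives a weight-preserving map $f_J:\sL\to\sV(\wt{\lambda_J})$ that commutes with $U^+$, such that $g_J\circ f_J$ is the inclusion of $\sL$.

As an element of $\Hom_\C(\sL,\sV(\wt{\lambda_J}))$, the map $f_J$ is a highest weight vector of weight $0$. It generates a quotient of $\sV(0)=\C$, and so it is a $U$-homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $0^{\max}=\lmax$ and $\lmax-Q^+$ contains finitely many dominant weights, (1) and (4) follow from Theorem~\ref{main3} and \eqref{mono}. Part (2) follows from Lemma~\ref{vertex} and \eqref{singhom}.

For (3), it remains to show that every vertex of $\mathcal P$ is some $\lambda_J$. Let $\xi=\lmax-\sum_ic_i\alpha_i$ be a vertex, and put $J=\{j:c_j>0\}$. For $i\notin J$, the inequality $\langle\,\cdot\,,\alpha_i^\vee\rangle\geq0$ holds on all of $\lmax-\sum_{j\in J}\mathbb R_{\geq0}\alpha_j$. So near $\xi$, inside the affine space $\lmax+\mathbb RQ_J$ of dimension $|J|$, the polytope is defined by the $|J|$ inequalities $\langle\,\cdot\,,\alpha_j^\vee\rangle\geq0$ with $j\in J$. At a vertex all of these are equalities. By \eqref{pairings}, their unique solution is $\lambda_J$.
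\end{proof}

\section{Faces of the polytope}\label{sec:face}

\subsection{Extensions of the module $S$}

In this subsection we assume that $p>r^\vee$. Put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Then
\begin{equation}\label{pineq}
p_i\geq2,\qquad p_i\geq1-a_{ij}\quad(i\neq j).
\end{equation}
Indeed, if $\alpha_i$ is short, then $p_i=p\geq r^\vee+1$. If $\alpha_i$ is long, then $a_{ij}\geq-1$, and $p_i$ is $p$ or the integer $p/r^\vee>1$.

\begin{lemma}\label{present}
The action on a lowest weight vector of $S$ induces an isomorphism
\[
u_J^+\Big/\sum_{j\in J}u_J^+E_j^M\ \cong\ S .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{simple} and (Q1) to the twist of $S$ by the Chevalley automorphism. This gives $S=U_J^+/\mathfrak a$, where $\mathfrak a$ is the left ideal generated by the $E_j^{(n)}$ with $n\geq M$. Put
\[
\mathfrak b=\sum_{j\in J}u_J^+E_j^M,\qquad \mathfrak c=\sum_{j\in J}U_J^+E_j^{(\ell_j)}.
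\]
Since $U_J^+=u_J^+\oplus\mathfrak c$, it suffices to prove that $\mathfrak a=\mathfrak b+\mathfrak c$.

We have $M<\ell_j$ by \eqref{pineq}. The element $E_j^{(n)}$ lies in $\mathfrak b$ for $M\leq n<\ell_j$, and in $\mathfrak c$ for $n\geq\ell_j$. Clearly $\mathfrak b+\mathfrak c\subset\mathfrak a$. So we need only show that $\mathfrak b+\mathfrak c$ is a left ideal. By (Q2), this reduces to
\[
E_i^{(\ell_i)}E_j^{(M)}\in\mathfrak b+\mathfrak c\qquad(i,j\in J).
\]
For $i=j$ the two factors commute, and the product lies in $\mathfrak c$. For $i\neq j$ we use the higher Serre relations \cite[Corollary 7.1.7]{Lu93}: if $m>-a_{ij}n$, then
\[
E_i^{(m)}E_j^{(n)}=\sum_{s=m+a_{ij}n}^{m}\gamma_s\,E_i^{(m-s)}E_j^{(n)}E_i^{(s)},\qquad\gamma_s\in\Z[\zeta_{\alpha_i}^{\pm1}].
\]
Take $m=\ell_i$ and $n=M$. By \eqref{pineq}, $\ell_i+a_{ij}M=M(p_i+a_{ij})\geq M$. The term with $s=\ell_i$ lies in $\mathfrak c$. In every other term $M\leq s<\ell_i$, so all three factors belong to $u_J^+$, and the term lies in $\mathfrak b$.
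\end{proof}

\begin{lemma}\label{ext}
Suppose that $\Ext^1_{U_J}(S,\sL_J(\nu))\neq0$, and put $\xi=\nu^{\sharp J}$. Then $\xi\in\omega+M\alpha_j-Q_J^+$ for some $j\in J$. Moreover, $\xi$ is dominant and $\Hom_U(\sL,\sT(\xi))=0$.
\end{lemma}

\begin{proof}
Let $0\to\sL_J(\nu)\to N\to S\to0$ be non-split. By Lemma~\ref{inj}, we may regard $N$ as a submodule of $\sQ_J(\nu_0)\otimes\sL_J(\nu_1)$. By (Q3), the projection onto $\sQ_J(\nu_0)\otimes\C_{\nu_1}$ is a map of $u_J$-modules. Let $N'$ be the image of $N$. It contains the simple $u_J$-socle $L'=\sL_J(\nu_0)\otimes\C_{\nu_1}$ of the target. The lowest weight of $L'$ is $\xi-\sigma_J$.

The quotient $S$ embeds in $(\sQ_J(\nu_0)/\sL_J(\nu_0))\otimes\sL_J(\nu_1)$. Write a highest weight vector of $S$ as $\sum_ka_k\otimes b_k$, with weight vectors $a_k,b_k$ and the $a_k$ linearly independent. A non-zero $b_k$ of maximal weight is killed by all $E_j^{(n)}$ with $n>0$, so it has weight $\nu_1$. Hence $N'/L'$ is a non-zero quotient of $S$. Since $S$ is simple over $u_J$, we obtain an exact sequence of $u_J$-modules
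\[
0\longrightarrow L'\longrightarrow N'\longrightarrow S\longrightarrow0 .
\]
It does not split, because $N'$ has simple socle.

Lift a lowest weight vector of $S$ to $y\in N'$, of weight $\omega-\sigma_J$. All the vectors $F_jy$ and $E_j^My$ $(j\in J)$ lie in $L'$. If they all vanished, then $u_J^+y$ would be a $u_J$-submodule mapping onto $S$. By Lemma~\ref{present} its dimension would be at most $\dim S$, and the sequence would split. So for some $j\in J$, one of $\omega-\sigma_J-\alpha_j$ and $\omega-\sigma_J+M\alpha_j$ is a weight of $L'$. In both cases $\xi\in\omega+M\alpha_j-Q_J^+$.

For $i\notin J$, \eqref{pairings} and \eqref{pineq} now give
\[
\langle\xi,\alpha_i^\vee\rangle\geq M(2p_i-1)-1+Ma_{ij}\geq\ell_i-1 .
\]
For $i\in J$, the bound $\langle\xi,\alpha_i^\vee\rangle\geq\ell_i-1$ holds by the definition of $\xi$. Thus $\xi$ lies in the set \eqref{cone}, and $\sT(\xi)$ is an indecomposable injective $U$-module. The module $S$ has no self-extensions, so $\sL_J(\nu)\not\cong S$ and $\xi\neq\omega$. Therefore the socle of $\sT(\xi)$ is not $\sL$.
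\end{proof}

\subsection{Comparison with the Levi subalgebra}

\begin{prop}\label{upper}
Assume that $p>r^\vee$. For dominant $\lambda\in\lambda_J+Q_J$,
\[
\dim\Hom_U(\sL,\sV(\wt\lambda))\leq\dim\Hom_{U_J}(S,\sV_J(\wt\lambda)).
\]
\end{prop}

\begin{proof}
We first recall the Nakayama duality. Let $A$ and $B$ be the projective cover and the injective hull of one simple $U_J$-module. Choose a functional on $\Hom(A,B)$ that is non-zero on the map through that simple module. Composition then gives a natural perfect pairing
\[
\Hom(X,B)\times\Hom(A,X)\to\C .
\]
Indeed, both spaces have the same dimension, and the map through the simple module factors through every non-zero $A\to X$.

Take a minimal projective presentation $A_1\to A_0\to S\to0$. The duality and Yoneda's lemma give a map $\phi:B_1\to B_0$ such that
\begin{equation}\label{nak}
\Hom_{U_J}(X,B_1)\xrightarrow{\ \phi\ }\Hom_{U_J}(X,B_0)\longrightarrow\Hom_{U_J}(S,X)^*\longrightarrow0
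\end{equation}
is exact for all $X$. Here $B_0=\pi\sQ$, and $B_1$ is a finite direct sum of modules $\sQ_J(\nu)$ with $\Ext^1_{U_J}(S,\sL_J(\nu))\neq0$.

Let $T$ be the corresponding direct sum of the modules $\sT(\nu^{\sharp J})$. By Lemma~\ref{ext}, $T$ is defined, lies in $\mathcal C_J$, and satisfies $\Hom_U(\sL,T)=0$. By Lemmas~\ref{inj} and \ref{trunc}, $\pi T=B_1$, and $\phi$ lifts to $\Phi:T\to\sQ$. Put $N=\sV(\wt\lambda)$. By Lemma~\ref{trunc}(1) and \eqref{nak}, the cokernel of
\begin{equation}\label{coker}
\Hom_U(N,T)\xrightarrow{\ \Phi\ }\Hom_U(N,\sQ)
\end{equation}
has dimension $\dim\Hom_{U_J}(S,\sV_J(\wt\lambda))$.

Let $N_0$ be the sum of the submodules of $N$ isomorphic to $\sL$. Since $\sQ$ is the injective hull of $\sL$, restriction maps $\Hom_U(N,\sQ)$ onto $\Hom_U(N_0,\sQ)$, which has dimension $\dim\Hom_U(\sL,N)$. Every map $N\to T$ vanishes on $N_0$. So the restriction factors through the cokernel of \eqref{coker}, and the inequality follows.
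\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\lambda=\lambda_J+\mu$. If $\Sing_\mu V_J\neq0$, then $\lambda$ is $J$-dominant, and Theorem~\ref{main1}(1) for the $\kg_c$ gives $\lambda\in\lmax-Q_J^+$. So $\lambda$ is dominant. For non-dominant $\lambda$ both spaces are therefore zero, and we may assume that $\lambda$ is dominant.

By \eqref{levihom} and Lemma~\ref{trunc}(1),
\[
\Sing_\mu V_J\cong\Hom_{U_J}(S,\sV_J(\wt\lambda))\cong\Hom_U(\sV(\wt{\lambda_J}),\sV(\wt\lambda)).
\]
We send $e:\sV(\wt{\lambda_J})\to\sV(\wt\lambda)$ to $e\circ f_J\in\Hom_U(\sL,\sV(\wt\lambda))\cong\Sing_\lambda V^\kappa(\kg)$. The map $\Theta(e\circ f_J)$ factors through $\Theta f_J$, so the resulting vector lies in the ideal generated by $v_J$. Since $(\lambda_J|\mu)=0$,
\[
h_\lambda=h_{\lambda_J}+\frac{(\mu|\mu+2\rho)}{2(\kappa+\hv)},
\]
and the last term is the conformal weight of $\Sing_\mu V_J$.

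Suppose that $e\neq0$. Then $\pi e:S\to\sV_J(\wt\lambda)$ is injective. Since $\pi\sQ$ is an injective module, $\pi g_J$ extends along $\pi e$. By Lemma~\ref{trunc}(1), there is $g:\sV(\wt\lambda)\to\sQ$ with $g\circ e=g_J$. Then $g\circ e\circ f_J\neq0$ by Lemma~\ref{vertex}. So our map is injective. For $p>r^\vee$ it is bijective by Proposition~\ref{upper}.

It remains to consider $p\leq r^\vee$. We may assume that $J\neq I$ and that $\Sing_\lambda V^\kappa(\kg)\neq0$. It suffices to show that $\lambda=\lambda_{J'}$ for some $J'\subset J$. In that case the target is one-dimensional, and the source is non-zero by Theorem~\ref{main1}(2) for the $\kg_c$.

\begin{enumerate}
\item If $p=1$ or $J=\varnothing$, then $\lambda=\lmax$.
\item Let $\kg$ be of type $\mathsf G_2$, and $J=\{j\}$. Then $\lambda=\lambda_J+m\alpha_j$ with $0\leq m\leq p_j-1$. By \eqref{crude}, $S$ is a composition factor of $\sV_J(\wt\lambda)$. Hence $2m+1\equiv\pm1\pmod{2p_j}$ by (Q1). So $\lambda=\lambda_J$ or $\lambda=\lmax$.
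\item Let $\kg$ be of type $\mathsf B_n$ $(n\geq2)$, and $p=2$. In the usual coordinates $\lmax=\epsilon_1+\dots+\epsilon_n$. The dominant weights in $\lmax-Q^+$ are
\begin{equation}\label{typeB}
\epsilon_1+\dots+\epsilon_m=\lambda_{\{m+1,\dots,n\}},\qquad 0\leq m\leq n.
\end{equation}
The weight \eqref{typeB} lies in $\lmax+Q_J$ only if $\{m+1,\dots,n\}\subset J$.\qedhere
\end{enumerate}
\end{proof}

\section{Explicit singular vectors}\label{sec:ex}

\subsection{Simply-laced types}

Let $\kg$ be simply-laced and $p\geq2$. Then $\lambda_J=(p-1)\gamma$ with $\gamma=\sum_{\alpha\in\Delta^+\setminus\Delta_J}\alpha$. Since $(\gamma|\gamma)=(\gamma|2\rho)$,
\begin{equation}\label{hJ}
h_{\lambda_J}=q(p-1)\sum_{\alpha\in\Delta^+\setminus\Delta_J}\rht\alpha .
\end{equation}
The $2^{|I|}$ weights $\lambda_J$ are distinct. For $J=\varnothing$ the sum in \eqref{hJ} is $2(\rho|\rho)=\hv\dim\kg/6$, which gives the following maximal conformal weights.

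\begin{center}
\begin{tabular}{cccccc}
\toprule
$\kg$ & $\mathsf A_{n-1}$ & $\mathsf D_n$ & $\mathsf E_6$ & $\mathsf E_7$ & $\mathsf E_8$\\
\midrule
$h_{\lmax}/(q(p-1))$ & $\binom{n+1}{3}$ & $\frac{n(n-1)(2n-1)}{3}$ & $156$ & $399$ & $1240$\\
\bottomrule
\end{tabular}
\end{center}

The space $\Sing V_J$ is the tensor product of the spaces $\Sing V^{\kappa_c}(\kg_c)$, and $\kappa_c+\hv_c=p/q$ for every $c$. Theorem~\ref{main2} therefore gives the following.

\begin{coro}\label{faces}
Let $\kg$ be simply-laced, $p\geq2$ and $J\neq\varnothing$. Let $d_c$ be the minimal conformal weight of $N_{\kappa_c}(\kg_c)$, as given in \cite[Theorems 1.1--1.3]{JS25}, and put $d=\min_cd_c$. Among the singular vectors of $V^\kappa(\kg)$ with weight in $\lmax+Q_J$, the two lowest conformal weights are $h_{\lambda_J}$ and $h_{\lambda_J}+d$. The first is attained only by the multiples of $v_J$. The second is attained exactly at the weights $\lambda_J+\mu$, where $\mu$ is the weight of a minimal singular vector in some $N_{\kappa_c}(\kg_c)$ with $d_c=d$. The multiplicities are those given in \cite{JS25}.
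\end{coro}

In type $\mathsf A$, a subset $J$ is a composition $n=n_1+\dots+n_s$. Choose for each $a$ the weight $\mu^{(a)}$ of a singular vector of $V^{-n_a+p/q}(\ksl_{n_a})$, written as an $n_a$-tuple with sum zero. Add
\[
(p-1)\Big(\sum_{b>a}n_b-\sum_{b<a}n_b\Big)
\]
to each entry of $\mu^{(a)}$, and concatenate the results. This is the weight of a singular vector of $V^{-n+p/q}(\ksl_n)$, and its multiplicity is the product of the multiplicities of the $\mu^{(a)}$. Every non-cuspidal singular vector arises in this way with $s\geq2$.

In types $\mathsf D$ and $\mathsf E$, take $p=2$ and $J$ of type $\mathsf D_4$, with highest root $\theta_J$. By \cite[Theorem 1.2]{JS25}, $\dim\Sing_{\theta_J}V_J=2$. Hence
\[
\dim\Sing_{\lambda_J+\theta_J}V^\kappa(\kg)=2 .
\]
So multiplicity two occurs in $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$, although the generators of the maximal ideal have multiplicity one in these types \cite{JSW26}.

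\subsection{Type $\mathsf B$}

When every dominant weight in $\lmax-Q^+$ is a vertex, Theorem~\ref{main1} gives the complete list. By \eqref{typeB}, this happens in the following family.

\begin{coro}
Let $\kg=\mathfrak{so}_{2n+1}$ and $\kappa+\hv=1/q$ with $q$ odd. Up to scalars, $V^\kappa(\kg)$ has exactly $n+1$ singular vectors. Their weights are $\epsilon_1+\dots+\epsilon_m$ and their conformal weights are $qm(2n+1-m)/2$, for $0\leq m\leq n$.
\end{coro}

\begin{thebibliography}{APW92}

\bibitem[An84]{An84} H.~H. Andersen. Extensions of modules for algebraic groups. \emph{Amer. J. Math.} 106:489--504, 1984.

\bibitem[An92]{An92} H.~H. Andersen. Tensor products of quantized tilting modules. \emph{Comm. Math. Phys.} 149:149--159, 1992.

\bibitem[An03]{An03} H.~H. Andersen. The strong linkage principle for quantum groups at roots of 1. \emph{J. Algebra} 260:2--15, 2003.

\bibitem[AP95]{AP95} H.~H. Andersen and J. Paradowski. Fusion categories arising from semisimple Lie algebras. \emph{Comm. Math. Phys.} 169:563--588, 1995.

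\bibitem[APW91]{APW91} H.~H. Andersen, P. Polo and K. Wen. Representations of quantum algebras. \emph{Invent. Math.} 104:1--59, 1991.

\bibitem[APW92]{APW92} H.~H. Andersen, P. Polo and K. Wen. Injective modules for quantum algebras. \emph{Amer. J. Math.} 114:571--604, 1992.

\bibitem[Co18]{Co18} K. Coulembier. Tensor ideals, Deligne categories and invariant theory. \emph{Selecta Math.} 24:4659--4710, 2018.

\bibitem[CEO25]{CEO25} K. Coulembier, P. Etingof and V. Ostrik. Tensor ideals of abelian type and quantum groups. arXiv:2511.08859.

\bibitem[Do93]{Do93} S. Donkin. On tilting modules for algebraic groups. \emph{Math. Z.} 212:39--60, 1993.

\bibitem[Fie06]{Fie06} P. Fiebig. The combinatorics of category $\mathcal O$ over symmetrizable Kac--Moody algebras. \emph{Transform. Groups} 11:29--49, 2006.

\bibitem[GK07]{GK07} M. Gorelik and V.~G. Kac. On simplicity of vacuum modules. \emph{Adv. Math.} 211:621--677, 2007.

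\bibitem[JS25]{JS25} C. Jiang and J. Song. On singular vectors and associated Weyl elements for simply-laced universal affine vertex operator algebras. arXiv:2510.04445.

\bibitem[JSW26]{JSW26} C. Jiang, J. Song and T. Wu. Maximal ideals of universal affine vertex algebras. arXiv:2612.10317.

\bibitem[JW26]{JW26} C. Jiang and T. Wu. On minimal singular vectors of $V^\kappa(\kg)$ for types $B$ and $C$. arXiv:2611.07917.

\bibitem[Jin26]{Jin26} S. Jin. Maximal ideals of affine vertex algebras in type A at all levels. arXiv:2612.08670.

\bibitem[KK79]{KK79} V.~G. Kac and D.~A. Kazhdan. Structure of representations with highest weight of infinite-dimensional Lie algebras. \emph{Adv. Math.} 34:97--108, 1979.

\bibitem[KW89]{KW89} V.~G. Kac and M. Wakimoto. Classification of modular invariant representations of affine algebras. In \emph{Infinite-dimensional Lie Algebras and Groups}, pages 138--177. World Scientific, 1989.

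\bibitem[KT96]{KT96} M. Kashiwara and T. Tanisaki. Kazhdan--Lusztig conjecture for affine Lie algebras with negative level II: nonintegral case. \emph{Duke Math. J.} 84:771--813, 1996.

\bibitem[KL93]{KL93} D. Kazhdan and G. Lusztig. Tensor structures arising from affine Lie algebras I--IV. \emph{J. Amer. Math. Soc.} 6:905--1011, 1993, and 7:335--453, 1994.

\bibitem[Lu93]{Lu93} G. Lusztig. \emph{Introduction to Quantum Groups}. Birkh\"auser, 1993.

\bibitem[Lu94]{Lu94} G. Lusztig. Monodromic systems on affine flag manifolds. \emph{Proc. Roy. Soc. London Ser. A} 445:231--246, 1994; errata, 450:731--732, 1995.

\bibitem[MR85]{MR85} V.~B. Mehta and A. Ramanathan. Frobenius splitting and cohomology vanishing for Schubert varieties. \emph{Ann. of Math.} 122:27--40, 1985.

\bibitem[Ne23]{Ne23} C. Negron. Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1. arXiv:2311.13797.

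\bibitem[So98]{So98} W. Soergel. Character formulas for tilting modules over Kac--Moody algebras. \emph{Represent. Theory} 2:432--448, 1998.

\bibitem[Ta04]{Ta04} T. Tanisaki. Character formulas of Kazhdan--Lusztig type. \emph{Fields Inst. Commun.} 40:261--276, 2004.

\end{thebibliography}

\end{document}
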